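\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{convention}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mmS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\HR}{\mathsf{HR}}
\newcommand{\HT}{\mathsf{HT}}
\newcommand{\HZ}{\mathsf H\mathbb Z}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\spi}{\underline\pi}
\DeclareMathOperator{\Spec}{Spec}
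\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Idem}{Idem}

\title{Effective Galois extensions of motivic ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the effective Galois extensions of the motivic Eilenberg--MacLane spectrum of any commutative ring $R$ over any quasi-compact, quasi-separated scheme. They correspond to the tame local systems of Galois extensions of $R$. We also prove that every Galois extension of this spectrum is faithful, and that the motivic sphere over a field has no nontrivial faithful effective Galois extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two basic computations in Rognes's Galois theory of ring spectra \cite{rognes} concern Eilenberg--MacLane spectra and the sphere. A map $HR\to HT$ is Galois exactly when the ring map $R\to T$ is, and the sphere spectrum has only trivial Galois extensions. Mathew \cite{mathew} showed more generally that every faithful Galois extension of a connective ring spectrum comes from $\pi_0$. In particular, the spectra $HT$ account for all faithful Galois extensions of $HR$.

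Beaudry, Hess, Kedziorek, Merling and Stojanoska carried Rognes's theory into motivic homotopy theory. They proved that a map $\HR\to\HT$ of motivic Eilenberg--MacLane spectra is $G$-Galois if and only if $R\to T$ is \cite[Theorem 4.2.1]{bhkms}. This decides which of the spectra $\HT$ are Galois over $\HR$, but it does not say what other Galois extensions $\HR$ has. In the motivic setting there are others, since the base scheme has covers of its own. In this paper we determine all of them that are effective.

\subsection*{Description of the results}

Let $S$ be a quasi-compact, quasi-separated scheme, $R$ a commutative ring and $G$ a finite group. An $\HR$-module is \emph{effective} if it can be built from motives of smooth $S$-schemes without using negative Tate twists. Every $\HT$ is effective.

We first show that every $G$-Galois extension of $\HR$ is faithful (Corollary \ref{cor:faithful}). Our main result (Theorem \ref{thm:main}) is then an equivalence of groupoids
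\[
\left\{\begin{array}{c}\text{effective $G$-Galois}\\ \text{extensions of $\HR$ over $S$}\end{array}\right\}
\simeq
\left\{\begin{array}{c}\text{tame \'etale local systems on $S$}\\ \text{of $G$-Galois $R$-algebras}\end{array}\right\}.
\]
When $\Spec R$ is connected, \emph{tame} means that the Galois group of each residue field of $S$ acts through a group whose order is invertible in $R$. The theorem of \cite{bhkms} is the case of constant local systems.

If $S$ is also connected, the effective Galois extensions of $\HR$ are therefore governed by the profinite group
\[
\big(\pi_1^{\text{\'et}}(S)/N_R\big)\times\pi_1^{\text{\'et}}(\Spec R).
\]
Here $N_R$ is the closed normal subgroup generated by the images of the Sylow $p$-subgroups of the Galois groups of the residue fields of $S$, for all primes $p$ not invertible in $R$ (Corollary \ref{cor:group}). Thus the spectra $\HT$ exhaust the effective Galois extensions precisely when $N_R=\pi_1^{\text{\'et}}(S)$. This holds, for example, when $S$ is integral and normal and $R=\Z$. Effectivity is automatic for cellular extensions, and for all extensions when $G$ is a $p$-group and $p$ is nilpotent in $R$ (Proposition \ref{prop:cellular}).

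Finally, we turn to the motivic sphere $\mmS$. Suppose that $S$ is a $\Q$-scheme, or is regular and contains a field. We prove that extension of scalars along $\mmS\to\HZ$ is fully faithful on faithful Galois extensions. It follows that the faithful effective $G$-Galois extensions of $\mmS$ are the Nisnevich $G$-torsors over $S$ (Theorem \ref{thm:sphere}). Over a field they are all trivial, which is a motivic counterpart of Rognes's theorem on the sphere.

\subsection*{Related and future work}

Later work on the examples of \cite{bhkms} has concentrated on Hermitian $K$-theory \cite{rso,heard}, which we do not consider. We know of no earlier classification of the effective Galois extensions of $\HR$ or $\mmS$, even over a field. The closest analogue is the work of Naumann, Pol and Ramzi \cite{npr}, who relate the Galois theory of genuine $G$-spectra to the Burnside ring.

We use Mathew's descent theory \cite{mathew}, Ramzi's results on separable algebras \cite{ramzi}, and the motivic cohomology of general schemes due to Bachmann, Elmanto and Morrow \cite{bem}. As in the last of these, our global arguments reduce to henselian valuation rings. The description of Artin motives by permutation modules goes back to Voevodsky \cite{voe}; see Balmer and Gallauer \cite{bg}, and Fuhrmann \cite{fuhrmann} for general bases. Lemma \ref{lem:artin} uses the scheme of connected components in the manner of Ayoub and Barbieri-Viale \cite{abv}. Our comparison of $\mmS$ with $\HZ$ follows Bachmann's idea \cite{bachmann-cons} of treating motivic homology and real points together.

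We do not classify the Galois extensions that are not effective, and we do not know whether any exist. Section \ref{sec:future} explains why excluding them for $R=\Q$ would prove cases of the Hodge conjecture.

\section{A formal framework for faithful extensions}

\subsection{Descent and idempotents}

\begin{convention}\label{conv}
In this section $\cC$ is a presentably symmetric monoidal stable $\infty$-category whose unit $\one$ is compact, and $G$ is a finite group. We write $\Gamma(M)$ for the mapping spectrum $\map(\one,M)$.
\end{convention}

A \emph{$G$-Galois extension} in $\cC$ is a commutative algebra $B$ with a $G$-action such that the maps
\[
\one\to B^{hG}\qquad\text{and}\qquad \beta\colon B\otimes B\to\textstyle\prod_G B
\]
are equivalences. It is \emph{faithful} if $B\otimes M=0$ implies $M=0$. We write $\Gal_G(\cC)$ for the $\infty$-category of faithful $G$-Galois extensions and equivariant algebra maps. We recall the following from \cite[Section 6]{rognes}, \cite[Section 2.5]{bhkms} and \cite[Proposition 3.22 and Theorem 3.38]{mathew}.

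\begin{prop}\label{prop:recall}
A commutative algebra $B$ with $G$-action is a faithful $G$-Galois extension if and only if $\beta$ is an equivalence and $\one$ lies in the thick ideal generated by $B$. For dualizable $B$, the latter condition is equivalent to faithfulness.

A faithful $G$-Galois extension $B$ is dualizable and self-dual, and $\cC$ satisfies descent along $\one\to B$. Moreover $B_{hG}\simeq\one$, and the composite $B\to B_{hG}\simeq\one\to B$ is $\sum_{g\in G}g$.
\end{prop}

In particular, faithful Galois extensions are preserved by exact symmetric monoidal functors.

For a commutative algebra $D$, let $\Idem(D)$ be the Boolean algebra of idempotents of $\pi_0\Gamma(D)$. The functor $\Idem$ is corepresented by $\one\times\one$, so it preserves limits.

\begin{lem}\label{lem:isom}
The $\infty$-category $\Gal_G(\cC)$ is an ordinary groupoid. Morphisms $B\to B'$ correspond naturally to those $e\in\Idem(B\otimes B')$ that are fixed by the diagonal action of $G$ and whose translates $(1\otimes g)e$ are orthogonal with sum $1$.
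\end{lem}

\begin{proof}
Let $e_\Delta\in\Idem(B\otimes B)$ be the idempotent that $\beta$ associates with the identity of $G$. Send a morphism $\varphi$ to $(1\otimes\varphi)(e_\Delta)$. By descent along $\one\to B\otimes B'$, it suffices to check that this map is an equivalence, and that $\varphi$ is invertible, when $B=B'=\prod_G\one$. In that case both sides are the set of $G$-indexed families of orthogonal idempotents in $\pi_0\Gamma(\one)$ with sum $1$.
\end{proof}

\begin{lem}\label{lem:limits}
The functor $\Gal_G$ preserves finite limits of categories as in Convention \ref{conv}. It also preserves filtered colimits of compactly generated such categories, along functors that preserve compact objects, provided that compact objects are closed under $\otimes$.
\end{lem}

\begin{proof}
In a limit of categories, dualizability and the invertibility of $\beta$ can be checked termwise. An object that is termwise faithful is faithful. So the first claim follows from Proposition \ref{prop:recall}.

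A Galois extension is a separable algebra. By \cite[Theorem B]{ramzi}, separable commutative algebras in the homotopy category, and maps between them, lift uniquely to $\cC$. A faithful $G$-Galois extension is therefore given by a dualizable object and finitely many maps and relations in the homotopy category of compact objects. The condition on the thick ideal is one such relation, since it says that a tensor power of $\operatorname{fib}(\one\to B)\to\one$ vanishes. This proves the second claim.
\end{proof}

\subsection{A criterion for faithfulness}

The next proof uses Quillen's device of embedding $G$ in a unitary group \cite{quillen}.

\begin{prop}\label{prop:faithful}
Suppose that $\Gamma(\one)$ is a commutative $\Z$-algebra and that every element of $\pi_{-n}\Gamma(\one)$ with $n>0$ is nilpotent. Then every $G$-Galois extension in $\cC$ is faithful.
\end{prop}

\begin{proof}
Let $B$ be such an extension. For a complex $M$ of $\Z[G]$-modules, set $F(M)=(M\otimes_\Z B)^{hG}$. The functor $F$ is exact and lax monoidal, with $F(\Z)=\one$ and $F(\Z[G])=B$. Hence it takes multiplication by $c\in H^n(G,\Z)$ to multiplication by $F(c)\in\pi_{-n}\Gamma(\one)$.

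Choose an embedding $G\subset U(n)$, with Chern classes $c_i\in H^{2i}(G,\Z)$. Let $M_i$ be the cochain complex of the $G$-space $U(n)/U(i)$. The map $U(n)/U(i-1)\to U(n)/U(i)$ is an equivariant sphere bundle with Euler class $c_i$. Its Gysin sequence is a cofiber sequence
\[
M_i[-2i]\xrightarrow{c_i}M_i\to M_{i-1}.
\]
Since $F(c_i)$ is nilpotent, $F(M_i)$ lies in the thick subcategory generated by $F(M_{i-1})$. Now $M_n=\Z$, while $M_0$ is perfect over $\Z[G]$ because $U(n)$ is a finite free $G$-complex. Thus $\one$ lies in the thick subcategory generated by $B$.
\end{proof}

\section{Motivic module categories}

\subsection{Preliminaries}

All schemes are quasi-compact and quasi-separated, and smooth morphisms are finitely presented. We take $\HZ\in\SH(S)$ to be the zeroth slice of the sphere, and we set $\HR=\HZ\otimes_\Z R$. When $S$ is essentially smooth over a field, this is Voevodsky's spectrum, which is the one used in \cite{bhkms}.

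Let $\cD(S)$ be the category of $\HR$-modules in $\SH(S)$. For $X$ smooth over $S$, put $R(X)=\HR\otimes\Sigma^\infty X_+$. For any $S$-scheme $X$, write $\Gamma(X,M)$ for the global sections of the pullback $M_X$. A module is \emph{effective} if it lies in the localizing subcategory generated by the $R(X)$. Since $\HR$ is an effective spectrum, this is equivalent to effectivity of the underlying spectrum.

We rely on four known facts.

\begin{enumerate}
\item[(M1)] The categories $\SH(S)$ are compactly generated by twists of smooth schemes, and they satisfy localization and cdh descent. They take cofiltered limits of schemes with affine transition maps to colimits of categories; we call this \emph{continuity}. See \cite[Appendix C]{hoyois-trace} and \cite[Proposition 6.24]{hoyois-six}. The same then holds for $\cD(S)$.

\item[(M2)] The spectrum $\HZ$ is stable under base change, and $\Gamma(S,\HR)\simeq R\Gamma_{\mathrm{cdh}}(S,R)$. For $X$ smooth over a field, $\Gamma(X,\HR)$ is the discrete ring of locally constant functions $X\to R$, and cohomology vanishes in negative weights. See \cite[Theorems 1.1 and 1.5]{bem}; the passage from $\Z$ to $R$ follows by compactness. In particular, $\Gamma(V,\HR)=R$ for every henselian valuation ring $V$, since these rings are points of the cdh topology.

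\item[(M3)] Let $F$ be an $\mathbb A^1$-invariant Nisnevich sheaf of spectra on smooth schemes over a field. Then the homotopy sheaves of $F$ inject into their stalks at generic points. In particular, $F=0$ if all these stalks vanish. See \cite{cthk,morel-conn}, and \cite{hk} for finite fields.

\item[(M4)] Over a Noetherian scheme of finite dimension, a motivic spectrum is effective if and only if it is effective over every residue field \cite[Proposition B.3]{bh}.
\end{enumerate}

\begin{cor}\label{cor:faithful}
For all $S$, $R$ and $G$, every $G$-Galois extension of $\HR$ is faithful.
\end{cor}

\begin{proof}
By continuity, a class in $\pi_{-n}\Gamma(S,\HR)=H^n_{\mathrm{cdh}}(S,R)$ is pulled back from a scheme of finite type over $\Z$. Such a scheme has finite cdh cohomological dimension \cite{ehik}, so the class is nilpotent if $n>0$. Apply Proposition \ref{prop:faithful}.
\end{proof}

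\subsection{Modules over valuation rings}

We count fields as valuation rings.

\begin{prop}\label{prop:birational}
Let $V$ be a valuation ring with fraction field $K$. For every effective $N\in\cD(V)$, the restriction $\map(N,\HR)\to\map(N_K,\HR_K)$ is an equivalence.
\end{prop}

\begin{proof}
It suffices to show that $\Gamma(X,\HR)\simeq\Gamma(X_K,\HR)$ for $X$ smooth over $V$. The ring $V$ is a filtered union of valuation rings of finite rank, so by continuity we may assume that its rank is finite and positive. Let $i\colon\Spec k\to\Spec V$ be the closed point. Its complement $U$ is the spectrum of a valuation ring of smaller rank. By induction, it is enough to prove that $\Gamma(X,\HR)\simeq\Gamma(X_U,\HR)$.

For $Y$ smooth over $k$, put $F(Y)=\Gamma(Y,i^!\HR)$. Localization gives a fiber sequence
\[
F(X_k)\to\Gamma(X,\HR)\to\Gamma(X_U,\HR).
\]
We show that $F=0$. By (M3), we need only consider the stalk of $F$ at a generic point $y$ of a smooth $k$-scheme. After shrinking, that scheme has the form $X_k$ for some smooth $V$-scheme $X$.

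Let $W$ be the henselian local ring of $X$ at $y$. Taking the colimit over Nisnevich neighborhoods of $y$ identifies the stalk with the fiber of
\[
\Gamma(W,\HR)\to\Gamma(W_U,\HR).
\]
Near $y$, the scheme $X$ is \'etale over some $\mathbb A^d_V$, and $y$ lies over the generic point of $\mathbb A^d_k$. The local ring of $\mathbb A^d_V$ at that point is the Gauss valuation ring. Since $W$ is local and ind-\'etale over it, $W$ is a henselian valuation ring. The scheme $W_U$ is the spectrum of a nonzero localization of $W$, which is again a henselian valuation ring. By (M2), the displayed map is the identity of $R$.
\end{proof}

\begin{cor}\label{cor:generic}
Restriction from $V$ to $K$ is fully faithful on effective $G$-Galois extensions of $\HR$.
\end{cor}

\begin{proof}
If $B$ and $B'$ are two such extensions, then $B\otimes B'$ is effective and self-dual. Proposition \ref{prop:birational} gives $\Gamma(V,B\otimes B')\simeq\Gamma(K,B\otimes B')$. Now use Lemma \ref{lem:isom}.
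\end{proof}

\subsection{Artin motives}

Let $V$ be a henselian valuation ring with strict henselization $V^{sh}$. For $M\in\cD(V)$, put
\[
\omega(M)=\pi_0\Gamma(V^{sh},M).
\]
This is an $R$-module with a continuous action of $\pi_1(V)=\Aut(V^{sh}/V)$. Let $\cP(V)\subset\cD(V)$ be the full subcategory of retracts of the modules $R(Y)$ with $Y$ finite \'etale over $V$.

\begin{lem}\label{lem:perm}
The subcategory $\cP(V)$ is closed under tensor products and duals, and its mapping spectra are discrete. The functor $\omega$ is a symmetric monoidal equivalence from $\cP(V)$ to the category of retracts of finitely generated permutation $R[\pi_1(V)]$-modules.
\end{lem}

\begin{proof}
For $f\colon Y\to\Spec V$ finite \'etale, $R(Y)\simeq f_*\HR$ is self-dual. Over $V^{sh}$ it becomes a finite sum of copies of $\HR$. So $\omega$ is monoidal on these objects, and $\omega R(Y)$ is the permutation module on the geometric fiber of $Y$. The scheme $Y$ is a finite disjoint union of spectra of henselian valuation rings. By (M2), $\Gamma(V,R(Y))$ is therefore discrete and equal to the invariants of $\omega R(Y)$. Applying this to $Y\times_VY'$ proves full faithfulness.
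\end{proof}

\begin{lem}\label{lem:artin}
Let $k$ be a field and let $M\in\cD(k)$ be dualizable. If $M$ and $M^\vee$ are effective, then $M$ lies in the thick subcategory generated by $\cP(k)$.
\end{lem}

\begin{proof}
For $X$ smooth over $k$, let $\pi_0X$ be its finite \'etale scheme of connected components. Call a module $N$ \emph{discrete on fibers} if $\Gamma(\pi_0X,N)\to\Gamma(X,N)$ is an equivalence for all $X$. Such modules form a localizing subcategory.

We claim that $N$ has this property whenever $N$ is dualizable and $N^\vee$ is effective. Indeed, $\Gamma(X,N)=\map(N^\vee\otimes R(X),\HR)$, and we may replace $N^\vee$ in this expression by a generator $R(Y)$. It remains to see that
\[
\Gamma(Y\times\pi_0X,\HR)\to\Gamma(Y\times X,\HR)
\]
is an equivalence. This follows from (M2), because $X\to\pi_0X$ is smooth and surjective with geometrically connected fibers.

Let $\cA$ be the localizing subcategory generated by $\cP(k)$. Choose a cofiber sequence $M'\to M\to Q$ with $M'\in\cA$ and $Q$ right orthogonal to $\cA$. By the claim, $M$ and $M'$ are discrete on fibers, and hence so is $Q$. Thus $\Gamma(X,Q)\simeq\Gamma(\pi_0X,Q)=0$ for all $X$. Since $Q$ is effective, it is zero. So $M$ is a compact object of $\cA$, which proves the lemma.
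\end{proof}

For a finite Galois extension $L/k$, let $\cA_{L/k}$ be the localizing subcategory generated by the $R(\Spec K)$ with $k\subset K\subset L$. It is closed under tensor products. By Lemma \ref{lem:perm}, it is the derived category of additive presheaves on finite sums of these generators.

In the resulting $t$-structure, $\spi_n(N)(K)=\pi_n\Gamma(K,N)$. The connective objects are generated under colimits by the $R(\Spec K)$, so they are closed under tensor products. The heart inherits a right exact tensor product, whose unit is the presheaf represented by $R(\Spec k)$.

\begin{prop}\label{prop:weightzero}
Every effective $G$-Galois extension $B$ of $\HR$ over a field $k$ lies in $\cP(k)$.
\end{prop}

\begin{proof}
Since $B$ is self-dual, Lemma \ref{lem:artin} shows that it is a compact object of some $\cA_{L/k}$. In particular, each $\Gamma(K,B)$ with $k\subset K\subset L$ is a perfect complex of $R$-modules.

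We first show that $B$ is connective. Otherwise it has a lowest nonzero homotopy object $H=\spi_{-m}B$ with $m>0$. The values of $H$ are finitely generated $R$-modules. Choose $K\subset L$ maximal with $H(K)\neq0$. After replacing $k$ by $K$, we may assume that $H(k)\neq 0$ and that $H$ vanishes on all larger subfields of $L$.

Every submodule of $H(k)$ then defines a subobject of $H$. Choosing a nonzero cyclic quotient of $H(k)$, we obtain a nonzero quotient $Q$ of $H$ which is also a quotient of the unit. Any quotient of the unit satisfies $Q\otimes Q\cong Q$ in the heart. Hence
\[
\spi_{-2m}(B\otimes B)\cong H\otimes H\neq0.
\]
This contradicts $B\otimes B\simeq\prod_GB$, which is $(-m)$-connective.

Now choose a sum $P$ of generators and a map $P\to B$ that is surjective on $\spi_0$. Its fiber $N$ is connective. The obstruction to a section lies in
\[
[B,N[1]]=\pi_{-1}\Gamma(k,B^\vee\otimes N).
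\]
This group vanishes because $B^\vee\simeq B$ is connective. So $B$ is a retract of $P$, and by compactness it is a retract of a finite subsum.
\end{proof}

\section{Classification of motivic Galois extensions}

\subsection{Motivic Eilenberg--MacLane spectra}

A \emph{local system of $G$-Galois $R$-algebras} on $S$ is an \'etale sheaf $\cT$ of $R$-algebras with $G$-action that is locally isomorphic to the constant sheaf on a $G$-Galois extension of $R$. For $s\in S$, the absolute Galois group $\Gal_s$ of the residue field acts on the geometric stalk $\cT_{\bar s}$.

\begin{defn}
The local system $\cT$ is \emph{tame} if the following holds for every $s\in S$ and every homomorphism from $R$ to an algebraically closed field $\kappa$. The group $\Gal_s$ acts on the finite set $\Hom_R(\cT_{\bar s},\kappa)$ through a group whose order is invertible in $\kappa$.
\end{defn}

Write $\cG(S)$ for the groupoid of effective $G$-Galois extensions of $\HR$ over $S$, and $\cL(S)$ for the groupoid of tame local systems.

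\begin{thm}\label{thm:main}
For every quasi-compact, quasi-separated scheme $S$, commutative ring $R$ and finite group $G$, there is an equivalence
\[
\Phi\colon\cG(S)\xrightarrow{\ \simeq\ }\cL(S),
\]
natural in $S$ and $R$. The stalk of $\Phi(B)$ at a geometric point $\bar s$ is $\pi_0\Gamma(\bar s,B)$. For a $G$-Galois extension $R\to T$, the local system $\Phi(\HT)$ is the constant sheaf $T$.
\end{thm}

We prove the theorem first over henselian valuation rings, and then globalize by descent. Until the last step, we assume that $\Spec R$ is connected.

Let $T$ be a $G$-Galois $R$-algebra, and let $\Aut(T)$ be its group of $G$-equivariant $R$-algebra automorphisms. An automorphism of a $G$-torsor over a connected scheme is the identity as soon as it fixes one geometric point. So $\Aut(T)$ acts freely on each $G$-torsor $\Hom_R(T,\kappa)$, and its order divides $|G|$. It follows that a local system is tame if and only if the image of each $\Gal_s$ in $\Aut(\cT_{\bar s})$ has order invertible in $R$.

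Now let $V$ be a henselian valuation ring. The Galois group of its fraction field surjects onto $\pi_1(V)$. An object of $\cL(V)$ is thus a $G$-Galois $R$-algebra $T$ on which $\pi_1(V)$ acts through a subgroup $A\subset\Aut(T)$ of invertible order.

Such a $T$ is finitely generated and projective over $R$, hence over $R[A]$. By Lemma \ref{lem:perm}, it determines a commutative algebra $\mathsf H_V(T)\in\cP(V)$ with $G$-action, for which $\beta$ is an equivalence. The map $R\to T$ has an $R$-linear retraction \cite{chr}, and averaging makes this retraction $A$-equivariant. So $\HR$ is a retract of $\mathsf H_V(T)$. By Proposition \ref{prop:recall}, we obtain a functor
\[
\mathsf H_V\colon\cL(V)\to\cG(V).
\]
It is fully faithful, it is compatible with base change, and $\omega\mathsf H_V(T)=T$.

\begin{prop}\label{prop:local}
For every henselian valuation ring $V$, the functor $\mathsf H_V$ is an equivalence, with inverse $\omega$.
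\end{prop}

\begin{proof}
Let $B\in\cG(V)$. Suppose first that $V=k$ is a field. By Proposition \ref{prop:weightzero} and Lemma \ref{lem:perm}, $B$ is determined by the algebra $T=\omega(B)$ with its actions of $G$ and $\pi_1(k)$. This algebra is finitely generated and projective over $R$, and $T\otimes_RT\cong\prod_GT$.

As $B$ is connective in some $\cA_{L/k}$, the map $B\to B_{hG}\simeq\HR$ is surjective on $\spi_0$. Evaluating at $k$ produces an element
\[
x\in T^{\pi_1(k)}\qquad\text{with}\qquad\sum_{g\in G}gx=1,
\]
and shows that $T$ maps onto $R$ as an $R$-module. So $T$ is faithfully flat, and hence $G$-Galois, over $R$.

Let $A\subset\Aut(T)$ be the image of $\pi_1(k)$. For each $R\to\kappa$ we have
\[
\sum_{\varphi\in\Hom_R(T,\kappa)}\varphi(x)=1.
\]
The group $A$ acts freely on the indexing set, and $\varphi(x)$ is constant on its orbits. Therefore $|A|$ is invertible in every $\kappa$, and so in $R$. Thus $T$ is tame and $B\simeq\mathsf H_k(T)$.

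In general, let $K$ be the fraction field of $V$, with separable closure $K^s$, and write $B_K\simeq\mathsf H_K(T)$. We claim that the inertia group, which is the kernel of $\Gal(K^s/K)\to\pi_1(V)$, acts trivially on $T$.

Let $\overline V$ be the integral closure of $V$ in $K^s$. It is a henselian valuation ring; call its residue field $\bar k$. Since $B_{K^s}\simeq\HT$, Corollary \ref{cor:generic} gives $B_{\overline V}\simeq\HT$. By (M2), both restriction maps in
\[
T=\Gamma(K^s,B)\longleftarrow\Gamma(\overline V,B)\longrightarrow\Gamma(\bar k,B)
\]
are then equivalences. They are equivariant for $\Gal(K^s/K)$, and inertia acts trivially on $\bar k$. This proves the claim.

So $T$ defines an object of $\cL(V)$. The extensions $\mathsf H_V(T)$ and $B$ agree over $K$, and Corollary \ref{cor:generic} shows that they agree over $V$.
\end{proof}

Let $\mathsf{Sch}$ be the category of schemes of finite type over $\Z$.

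\begin{lem}\label{lem:stacks}
The functors $\cG$ and $\cL$ take cofiltered limits of schemes with affine transition maps to colimits. Their restrictions to $\mathsf{Sch}$ are cdh stacks.
\end{lem}

\begin{proof}
For $\cG$, combine Corollary \ref{cor:faithful}, Lemma \ref{lem:limits} and (M1) with two observations. First, a compact effective module lies in the thick subcategory generated by finitely many $R(X)$, so effectivity descends to a finite stage of a limit. Second, a cdh cover is surjective on field-valued points, so effectivity is cdh-local by (M4).

A local system with fiber $T$ is a torsor under the finite group $\Aut(T)$. Such torsors are compatible with limits, and they satisfy descent for \'etale covers and proper surjections \cite[Expos\'e IX]{sga1}. Tameness is a condition on residue fields, so it is cdh-local.

It remains to descend tameness to a finite stage of a limit $S=\lim S_i$. Let $Y$ be an $\Aut(T)$-torsor over $S$, and put $Z=\coprod_AY/A$, where $A$ runs over the subgroups of invertible order. The local system is tame exactly when $Z$ has a rational point over every $s\in S$. Such a point spreads out to a section over a finitely presented, locally closed subscheme containing $s$. By compactness of the constructible topology, finitely many of these subschemes cover $S$. They descend, with their sections, to subschemes that cover some $S_i$.
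\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:stacks} and Noetherian approximation, it suffices to construct the equivalence on $\mathsf{Sch}$. We use the cdh topology and also the eh topology, which is generated by cdh covers and \'etale covers. By \cite{gk}, henselian valuation rings give a conservative family of points for the first, and strictly henselian valuation rings give one for the second.

Let $S\in\mathsf{Sch}$ and $B\in\cG(S)$. Define $\Phi(B)$ to be the eh sheafification of
\[
U\longmapsto\pi_0\Gamma(U,B)
\]
on $S$-schemes of finite type. By Proposition \ref{prop:local}, $B$ has the form $\HT$ over every strictly henselian valuation ring. By continuity, it has this form locally in the eh topology. By (M2), the sheaf $\Phi(B)$ is then eh-locally constant, with $G$-Galois fibers. Since torsors under finite groups satisfy eh descent, $\Phi(B)$ comes from a unique \'etale local system. This construction commutes with base change.

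The pullback of $\Phi(B)$ to a henselian valuation ring $V$ has fiber $\pi_0\Gamma(V^{sh},B)$, with its natural Galois action. In other words, it is $\omega(B_V)$. Taking $V$ to be a residue field, we see from Proposition \ref{prop:local} that $\Phi(B)$ is tame. Thus $\Phi\colon\cG\to\cL$ is a morphism of cdh stacks in groupoids. By Proposition \ref{prop:local}, it is an equivalence on all stalks. It is therefore an equivalence, and the two stated formulas are clear from the construction.

Finally, let $R$ be arbitrary. It is the filtered union of its finitely generated subrings, and each of these is a finite product of connected rings. The construction of $\Phi$ commutes with extension of coefficients, as one sees eh-locally. So it suffices to check that both sides preserve finite products and these filtered unions.

For products this is clear. For unions, the argument for $\cG$ is that of Lemma \ref{lem:stacks}. A local system, or an isomorphism of local systems, is given by finitely many data, and so is defined over a finitely generated subring $R_0\subset R$. Write $R_0=\prod_aR_a$ with each $R_a$ connected. For each $a$, consider the primes that divide the order of the image of some $\Gal_s$ on the $a$-th factor. There are finitely many, since they divide $|G|$. Tameness over $R$ says that they are invertible in $R\otimes_{R_0}R_a$. If so, they are already invertible in $R_1\otimes_{R_0}R_a$ for a larger finitely generated subring $R_1$.
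\end{proof}

\subsection{Consequences and examples}

Suppose that $S$ is nonempty and that $T$ is any commutative $R$-algebra with $G$-action. If $\HT$ is Galois over $\HR$, then $T=\pi_0\Gamma(\bar s,\HT)$ is Galois over $R$ by Theorem \ref{thm:main}. Conversely, constant local systems are tame. This recovers \cite[Theorem 4.2.1]{bhkms}.

Let $N_R\subset\pi_1^{\text{\'et}}(S)$ be the subgroup defined in the introduction.

\begin{cor}\label{cor:group}
Suppose that $S$ and $\Spec R$ are connected. Isomorphism classes of effective $G$-Galois extensions of $\HR$ correspond to conjugacy classes of continuous homomorphisms
\[
\Pi(S,R):=\big(\pi_1^{\text{\'et}}(S)/N_R\big)\times\pi_1^{\text{\'et}}(\Spec R)\longrightarrow G.
\]
The extensions $\HT$ correspond to the homomorphisms that are trivial on the first factor. If $S$ is integral and normal, that factor is the largest quotient of $\pi_1^{\text{\'et}}(S)$ all of whose finite quotients have order invertible in $R$.
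\end{cor}

\begin{proof}
A $G$-Galois $R$-algebra is given by a homomorphism $\pi_1^{\text{\'et}}(\Spec R)\to G$, and its automorphism group is the centralizer of the image. A local system is therefore given by a homomorphism from $\pi_1^{\text{\'et}}(S)\times\pi_1^{\text{\'et}}(\Spec R)$ to $G$. It is tame exactly when this homomorphism kills $N_R$. When $S$ is integral and normal, the Galois group of its function field surjects onto $\pi_1^{\text{\'et}}(S)$, which gives the last assertion.
\end{proof}

\begin{exmp}
For a field $k$, the group $\Pi(\Spec k,\Q)$ is the product of the absolute Galois groups of $k$ and $\Q$. For a prime power $q$, we have
\[
\Pi(\Spec\mathbb F_q,\mathbb F_p)=\Big(\prod_{\ell\neq p}\Z_\ell\Big)\times\widehat\Z.
\]
By Minkowski's theorem, $\Pi(S,\Z)$ is trivial for every integral normal scheme $S$, including $\Spec\Z$. On the other hand, $\Pi(S,\Z)=\widehat\Z$ when $S$ is a projective line with two rational points identified.
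\end{exmp}

The next result gives two situations in which effectivity need not be assumed.

\begin{prop}\label{prop:cellular}
Let $B$ be a $G$-Galois extension of $\HR$ over $S$. Suppose that
\begin{enumerate}
\item $B$ is a cellular $\HR$-module, or
\item $G$ is a $p$-group and $p$ is nilpotent in $R$.
\end{enumerate}
Then $B$ is effective, and every $\Gal_s$ acts trivially on the stalk of $\Phi(B)$. If $S$ is integral and normal, then $B\simeq\HT$ for a $G$-Galois extension $R\to T$.
\end{prop}

\begin{proof}
In case (2), the augmentation ideal $I$ of $R[G]$ is nilpotent. Hence $B=(B\otimes_RR[G])_{hG}$ has a finite filtration with quotients
\[
B_{hG}\otimes_RI^j/I^{j+1}\simeq\HR\otimes_RI^j/I^{j+1}.
\]
So $B$ is cellular, and it suffices to treat (1).

By continuity we may assume that $S\in\mathsf{Sch}$. Over a residue field of $S$, the module $B$ is compact and cellular. By (M2), it has a finite filtration whose quotients are $C_q\otimes_R\HR(q)$, for perfect complexes $C_q$. Passage to the graded complex $C_*$ is symmetric monoidal.

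Let $q$ be the least or the greatest integer with $C_q\neq0$. The piece of $B\otimes B$ in weight $2q$ is $C_q\otimes_RC_q$, which is nonzero. As $B\otimes B\simeq\prod_GB$, the least such $q$ is at least $0$ and the greatest is at most $0$. Thus $B\simeq C_0\otimes_R\HR$ over each residue field. So $B$ is effective by (M4), and each $\Gal_s$ acts trivially. On an integral normal scheme, a local system that is constant at the generic point is constant.
\end{proof}

\subsection{The motivic sphere}

\begin{thm}\label{thm:sphere}
Let $S$ be a $\Q$-scheme, or a regular Noetherian scheme over a field.
\begin{enumerate}
\item The functor $B\mapsto B\otimes\HZ$ from faithful $G$-Galois extensions of $\mmS$ to $G$-Galois extensions of $\HZ$ is fully faithful.
\item The functor $(f\colon Y\to S)\mapsto f_*\mmS$ is an equivalence from the opposite of the groupoid of Nisnevich $G$-torsors over $S$ to the groupoid of faithful effective $G$-Galois extensions of $\mmS$.
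\end{enumerate}
In particular, if $S$ is also integral and normal, every faithful effective Galois extension of $\mmS$ is trivial.
\end{thm}

Part (1) has no effectivity hypothesis. Its proof uses a decomposition of Milnor--Witt $K$-theory.

Let $F$ be a prime field, and give $\SH(F)$ its homotopy $t$-structure. Postnikov towers converge in this $t$-structure \cite[Section 2]{hoyois-cob}. The spectra $\mmS$ and $\HZ$ are connective, and by Morel's theorem \cite{morel-book} the unit map induces on $\tau_{\leq0}$ the quotient
\[
\mathbf K:=\mathbf K^{MW}_*\longrightarrow\mathbf K^{MW}_*/\eta=\mathbf K^M_*.
\]
Let $J^n\subset\mathbf K$ be the image of $\eta^n$ in the heart, and put $\mathbf K_n=\mathbf K/J^n$. Let $\rho=[-1]$. Inverting $\rho$ is a $t$-exact symmetric monoidal functor.

\begin{lem}\label{lem:square}
In $\SH(F)$ we have an equivalence of commutative algebras
\[
\mathbf K\simeq\mathbf K[\rho^{-1}]\times_{\lim_n(\mathbf K_n[\rho^{-1}])}\lim_n\mathbf K_n.
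\]
\end{lem}

\begin{proof}
We must show that $\lim_nJ^n\to\lim_n(J^n[\rho^{-1}])$ is an equivalence. Fix a weight $m$ and a smooth $F$-scheme $Y$ of dimension $d$. It suffices to show that, for large $n$, the map $J^n\to J^n[\rho^{-1}]$ is an isomorphism in weight $m$ on the Nisnevich site of $Y$. By (M3), applied to its kernel and cokernel, we may check this on finitely generated fields $L/F$ of transcendence degree at most $d$.

Let $I^j(L)$ denote the powers of the fundamental ideal of the Witt ring. In every characteristic, $K^{MW}_j(L)$ is the fiber product of $I^j(L)$ and $K^M_j(L)$ over $I^j(L)/I^{j+1}(L)$; see \cite[Corollary 2.3.7]{deglise} and \cite{carlier}. For $n\geq1$, this identifies the weight $m$ part of $J^n(L)$ with $I^{m+n}(L)$, and $\rho$ with multiplication by $-2$.

It remains to know that $2\colon I^j(L)\to I^{j+1}(L)$ is bijective once $j$ is large in terms of $d$. In characteristic $2$, both groups vanish when $2^j>[L:L^2]$. In other characteristics, $L(\sqrt{-1})$ has $2$-cohomological dimension at most $d+2$, so $I^j(L(\sqrt{-1}))=0$ for $j>d+2$. This implies that $I^j(L)$ is torsion-free and that $I^{j+1}(L)=2I^j(L)$ \cite[Section 35]{ekm}.
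\end{proof}

\begin{prop}\label{prop:idem}
Let $S$ be as in Theorem \ref{thm:sphere}, and let $D$ be a faithful Galois extension of $\mmS$ over $S$. Then $\Idem(D)\to\Idem(D\otimes\HZ)$ is bijective.
\end{prop}

\begin{proof}
Both sides are compatible with limits of schemes and satisfy cdh descent. In the regular case, Zariski descent and Popescu's theorem reduce us to $S$ smooth over a prime field $F$. For $\Q$-schemes, Noetherian approximation and resolution of singularities give the same reduction.

For a commutative algebra $E$ in $\SH(F)$, put $P(E)=\Idem(D\otimes E_S)$. Since $S$ is smooth and $D$ is dualizable, $P$ preserves limits. Idempotents lift uniquely along square-zero ideals, so $P$ inverts trivial square-zero extensions. Every square-zero extension is a pullback of a section of a trivial one, so $P$ inverts all square-zero extensions.

By \cite[Section 7.4.1]{ha}, the steps in the Postnikov tower of a connective algebra are square-zero extensions. So are the surjections in the heart whose kernel has square zero. Consequently, for $n\geq1$,
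\[
P(\mmS)=P(\mathbf K),\qquad P(\HZ)=P(\mathbf K_1)=P(\mathbf K_n),\qquad P(\mathbf K_1[\rho^{-1}])=P(\mathbf K_n[\rho^{-1}]).
\]
Lemma \ref{lem:square} now gives
\[
P(\mmS)=P(\mathbf K[\rho^{-1}])\times_{P(\mathbf K_1[\rho^{-1}])}P(\HZ).
\]
We must therefore show that $P(\mathbf K[\rho^{-1}])\to P(\mathbf K_1[\rho^{-1}])$ is bijective. In positive characteristic, $\rho$ is nilpotent and both sets have one element.

Let $F=\Q$. By Bachmann's theorem \cite[Theorem 35]{bachmann-real}, $\SH(S)[\rho^{-1}]$ is the category of sheaves of spectra on the real spectrum of $S$, compatibly with tensor products and pullback. Under this equivalence, $\mathbf K[\rho^{-1}]$ and $\mathbf K_1[\rho^{-1}]$ are the constant sheaves with values
\[
\operatorname{colim}_\rho K^{MW}_j(\Q)=\Z\qquad\text{and}\qquad\operatorname{colim}_\rho K^M_j(\Q)=\Z/2.
\]
Each stalk of $D[\rho^{-1}]$ is a Galois extension of the topological sphere spectrum. By \cite[Theorem 1.3]{rognes}, it is a finite product of spheres. The map in question is thus the map on global sections of a morphism of sheaves of sets whose stalks have the form $\Idem(\Z^r)\to\Idem((\Z/2)^r)$. These are bijections.
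\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
If $B$ and $B'$ are faithful $G$-Galois extensions, then $B\otimes B'$ is a faithful $(G\times G)$-Galois extension. Part (1) follows from Proposition \ref{prop:idem} and Lemma \ref{lem:isom}.

For a Nisnevich $G$-torsor $f\colon Y\to S$, the algebra $f_*\mmS\simeq\Sigma^\infty Y_+$ is effective. It is locally trivial, so it is a faithful Galois extension by descent. Consider the composite
\[
\{\text{Nisnevich $G$-torsors}\}^{\mathrm{op}}\to\{\text{faithful effective $G$-Galois extensions of }\mmS\}\to\cG(S)\xrightarrow{\Phi}\cL(S)
\]
for $R=\Z$. It sends $Y$ to the sheaf $f_*\Z$.

By Minkowski's theorem, every $G$-Galois $\Z$-algebra is trivial, so local systems correspond to \'etale $G$-torsors. No prime is invertible in $\Z$, so the tame ones are those that are trivial over every residue field. These are the Nisnevich torsors. The composite is therefore an equivalence. The middle functor is fully faithful by (1), and $\Phi$ is an equivalence, so the first functor is an equivalence as well.

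The final assertion holds because a finite \'etale torsor over an integral normal scheme is trivial once it is generically trivial.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Removing effectivity}

The natural strengthening of Theorem \ref{thm:main} is the assertion that every Galois extension of $\HR$ is effective. We have proved this only in the cases of Proposition \ref{prop:cellular}. The following observation indicates the difficulty of the general statement.

\begin{prop}
Suppose that every $C_2$-Galois extension of $\mathsf H\Q$ over $\Spec\mathbb C$ is effective. Let $X$ be a smooth projective complex surface whose motive is finite-dimensional in the sense of Kimura \cite{kimura}, and let $b$ be its second Betti number. Then the Hodge classes in $\Lambda^bH^2(X,\Q)\subset H^{2b}(X^b,\Q)$ are algebraic.
\end{prop}

\begin{proof}
The Chow motive $L=(\Lambda^bh^2(X))(b)$ is invertible of dimension $1$, and Poincar\'e duality gives $L\otimes L\cong\one$. This pairing makes $\one\oplus L$ a separable commutative algebra in the homotopy category, on which $C_2$ acts by the sign on $L$. By \cite[Theorem B]{ramzi} and Proposition \ref{prop:recall}, it is a $C_2$-Galois extension. If it is effective, then Proposition \ref{prop:weightzero} shows that $L$ is an Artin motive over $\mathbb C$. Hence $L\cong\one$, and this isomorphism is given by the required algebraic cycle.
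\end{proof}

\subsection{The sphere over other bases}

Theorem \ref{thm:main} holds over every base, while our proof of Theorem \ref{thm:sphere} needs the structure of $\tau_{\leq0}\mmS$ over a field. If Proposition \ref{prop:idem} holds over $\Spec\Z$, the same proof shows that the motivic sphere over the integers has no nontrivial faithful effective Galois extension. We leave this case open.

\end{document}
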